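# A short proof that defect particles between resolving subshifts perform random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pivato's random walk theorem says that a cellular automaton defect of bounded width, placed between two random resolving backgrounds, has hidden Markov increments. We give a one-page proof. We observe the configuration through a window of fixed length that moves one cell towards the defect at each step. The defect cannot leave the window, and a counting argument shows that the window's contents form an explicit finite Markov chain. The proof treats all widths at once, and so avoids a recoding step in the original argument that fails in general.

## 1. Previous results and what is new

Grassberger [4] observed that defects in some deterministic cellular automata diffuse. Eloranta and Nummelin [3] proved that a single kink of Rule 18 performs a random walk. Eloranta [1, 2] treated a boundary of width zero between two permutive subalphabets; see [7, Remark 3.5(b)].

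The most general statement I know is Pivato's [7, Theorem 3.3], which allows any bounded width and regular resolving Markov backgrounds. It is the principal theorem of [7], and it is the theorem proved here. The results of [7] on periodic backgrounds and machine emulation are independent encoding arguments. Later work, such as [6], uses Pivato's formalism, but I know of no other proof of his theorem.

Pivato first recodes the automaton so that the defect has width two and speed at most one. He then conditions on the σ-algebra of the defect's backward light cone. For each of three velocities, he traces the newly visible symbols back to time zero. Finally he passes to the σ-algebra of the observed history.

The new idea here is to **let the window chase the defect instead of centring it on the defect**. This has three effects.

- The recoding, the light-cone σ-algebras and the three velocity cases disappear. What remains is a bijection between two finite sets and two short inductions, each involving a single time step.
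- The proof is valid for every width. Section 4 shows that the recoding in [7] destroys the resolving property.
- The same proof shows that regularity can be replaced by irreducibility (Section 5).

The underlying mechanism, that permutivity feeds fresh randomness to the defect, comes from [2, 3, 7]. Lemma 1 adapts the classical counting argument for permutive rules (cf. [5]). Revealing random symbols only when they are needed is the familiar principle of deferred decisions. No result from these papers is used in the proof.

## 2. The theorem

Let $A$ be a finite alphabet, and let $\Phi:A^{\mathbb Z}\to A^{\mathbb Z}$ be the cellular automaton
$$\Phi(x)_j=\phi(x_{j-1}x_jx_{j+1}).$$
Radius one is also the convention under which resolving subshifts are defined in [7].

A *Markov subshift* is the set of bi-infinite paths in a directed graph whose vertices are letters of $A$. We discard vertices and edges that lie on no such path. A finite or half-infinite word is *admissible* if it is a path in the graph.

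**Backgrounds.** Let $L,R\subseteq S$ be Markov subshifts, all three mapped into themselves by $\Phi$. Pivato's *resolving systems* are the case $S=L\cup R$ of the following hypotheses.

- **Regular.** Each letter of $L$ has exactly $P$ predecessors in $L$. Each letter of $R$ has exactly $F$ followers in $R$.
- **Resolving.** In an $L$-admissible word $abc$, the letter $a$ is determined by $b$, $c$ and $\phi(abc)$. In an $R$-admissible word $abc$, the letter $c$ is determined by $a$, $b$ and $\phi(abc)$.

Let $\lambda$ and $\rho$ be Parry measures, that is, measures of maximal entropy, on $L$ and $R$. We need only their standard description. Read from left to right, $\rho$ chooses each letter uniformly among the followers of the previous one. Read from right to left, $\lambda$ chooses uniformly among predecessors. Indeed, $R$ has entropy $\log F$, and the equality $H_\rho(x_1\mid x_0,x_{-1},\dots)=\log F$ forces the uniform choice. The argument for $L$ is the mirror image.

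**Particles.** A *fault* of $x$ is a pair of adjacent cells $\{j,j+1\}$ such that $x_jx_{j+1}$ is not $S$-admissible. Suppose the set of faults is finite and nonempty. Let $[\ell,r]$ be the smallest interval of cells containing all faults, and define the *position*
$$z=z(x)=\lfloor(\ell+r)/2\rfloor .$$
Any other rounding convention depending only on $r-\ell$ works equally well.

Fix $W\ge0$ and put $K=W+1$. Call such an $x$ a *particle* if it is $L$-admissible on $(-\infty,z-K]$ and $R$-admissible on $[z+K,\infty)$. In that case
$$z-K\le \ell\le z\le r\le z+K. \tag{1}$$
Every configuration with an $(L,R)$-defect particle of width $W$ in the sense of [7] is a particle in this sense.

**Initial law.** Let $\delta$ be any probability measure on $A^W$. Under $\mu=\lambda\otimes\delta\otimes\rho$, the $W$ cells centred at the origin carry a word with law $\delta$. The half-lines to its left and right are sampled from $\lambda$ and $\rho$, and the three pieces are independent. In particular, all faults lie in $[-K,K]$.

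> **Theorem** (Pivato [7, Theorem 3.3]). Let $x^0$ have law $\mu$, and put $x^t=\Phi^t(x^0)$. Suppose that almost surely every $x^t$ is a particle, and let $z_t$ be its position. Then there are a time-homogeneous Markov chain $(w_t)_{t\ge0}$ with finitely many states and a function $V$ such that
> $$z_{t+1}-z_t=V(w_t)\qquad(t\ge0).$$
> That is, $(z_t)$ is a random walk with hidden Markov increments.

The assumption that the defect persists with bounded width is part of Pivato's definition of a particle of width $W$ [7, §1]. He records it in [7, §2] as $\Phi(\mathbf D^W_{\mathbf L,\mathbf R})\subseteq \mathbf D^W_{\mathbf L,\mathbf R}$. Section 5 describes what happens without it.

## 3. Proof

A *pattern* is a finite word written on a specified interval of cells. Applying the local rule to a pattern $u$ on $[i,j]$ gives a pattern $\phi(u)$ on $[i+1,j-1]$.

Suppose $u$ begins with a letter of $L$ and ends with a letter of $R$. Extend it forever to the left by uniformly chosen predecessors in $L$, and independently to the right by uniformly chosen followers in $R$. Let $\mu_u$ be the law of the resulting configuration. Since the letters are chosen one at a time, we have:

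> $(*)$ If $x$ has law $\mu_u$, and $v$ is the restriction of $x$ to a fixed finite interval containing that of $u$, then the conditional law of $x$ given $v$ is $\mu_v$.

**Lemma 1.** *Suppose the first three letters of $u$ form an $L$-admissible word and the last three form an $R$-admissible word. If $x$ has law $\mu_u$, then $\Phi(x)$ has law $\mu_{\phi(u)}$.*

*Proof.* Let $E_n(u)$ be the set of extensions of $u$ by $n$ letters on each side, along edges of $L$ on the left and edges of $R$ on the right. Since $L$ and $R$ are $\Phi$-invariant, $\phi$ maps $E_n(u)$ into $E_n(\phi(u))$.

This map is injective: given $u$ and the image, the resolving property recovers the added letters one at a time, moving outwards from $u$. By regularity both sets have $(PF)^n$ elements, so the map is a bijection. It therefore carries the uniform law on $E_n(u)$ to the uniform law on $E_n(\phi(u))$. These are the marginals of $\mu_u$ and $\mu_{\phi(u)}$, and $n$ is arbitrary. ∎

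Define the midpoint of the window by
$$m_0=0,\qquad m_{t+1}=\begin{cases}m_t+1&\text{if } z_t\ge m_t,\\ m_t-1&\text{if } z_t<m_t.\end{cases}$$

**Lemma 2.** *All faults of $x^t$ lie in $[m_t-K-2,\ m_t+K+2]$.*

*Proof.* Let $[\ell_t,r_t]$ be the interval spanned by the faults of $x^t$. Then $x^t$ is $S$-admissible on $(-\infty,\ell_t]$ and on $[r_t,\infty)$. Since $\Phi(S)\subseteq S$, it follows that
$$\ell_{t+1}\ge \ell_t-1,\qquad r_{t+1}\le r_t+1. \tag{2}$$
The lemma holds at time $0$. Suppose it holds at time $t$ and that $z_t\ge m_t$. By (1) and (2),
$$r_{t+1}-m_{t+1}\le r_t-m_t\le K+2,\qquad m_{t+1}-\ell_{t+1}\le (z_t+1)-(\ell_t-1)\le K+2 .$$
The case $z_t<m_t$ is the mirror image. ∎

**Proof of the theorem.** Put $N=2K+4$. Let $u_t$ be the restriction of $x^t$ to the window $[m_t-N,m_t+N]$. Let $w_t\in A^{[-N,N]}$ be the same pattern translated to the origin.

By Lemma 2 and (2), all faults of $x^t$ are visible in $u_t$, and all faults of $x^{t+1}$ are visible in $\phi(u_t)$. Defining $z$ for patterns as for configurations, we get
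$$z_t-m_t=z(w_t),\qquad z_{t+1}-z_t=z(\phi(w_t))-z(w_t)=:V(w_t).$$
Lemma 2 also gives $|z_t-m_t|\le K+2$. So the first three cells of the window lie in $(-\infty,z_t-K]$ and the last three lie in $[z_t+K,\infty)$. Thus Lemma 1 applies to $u_t$.

We show by induction that
$$\text{given } u_0,\dots,u_t,\ \text{ the configuration } x^t \text{ has law } \mu_{u_t}. \tag{3}$$

Let $u$ consist of the central word of $x^0$ and its two neighbouring letters. Given $u$, the law of $x^0$ is $\mu_u$, by the description of $\lambda$ and $\rho$. So $(*)$ gives (3) for $t=0$.

Assume (3) at time $t$, and condition on $u_0,\dots,u_t$. By Lemma 1, $x^{t+1}$ has law $\mu_{\phi(u_t)}$. The next window is already determined. It consists of the cells of $\phi(u_t)$ and two more cells, on the right if $z(w_t)\ge0$ and on the left otherwise. So $(*)$ gives (3) at time $t+1$.

This step also shows that, conditionally on the history, $w_{t+1}$ is obtained by the following rule.

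> Apply $\phi$ to the word $w_t$. If $z(w_t)\ge0$, append two successive uniformly chosen followers in $R$. Otherwise, prepend two successive uniformly chosen predecessors in $L$.

The rule depends only on $w_t$. Hence $(w_t)$ is a time-homogeneous Markov chain on a subset of the finite set $A^{[-N,N]}$. ∎

## 4. The recoding step in the original proof

This section is not needed for the proof. It refers to the arXiv text of [7].

The centre of a wide defect can jump several cells in one step. To remove such jumps, [7] groups the cells into disjoint blocks of length $W$ and asserts that the recoded backgrounds are still resolving.

This fails whenever $W\ge2$ and $P\ge2$. A block has $P^W$ predecessor blocks, but the recoded rule sees only the last letter of the predecessor block. It therefore takes at most $P$ values on these blocks, and is not injective.

The process proposed in [7] as the hidden chain consists of the six blocks around the defect, and it can fail to be Markov. Take
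$$A=\{0,1,d,e\},\qquad \phi(abc)=a,\qquad L=\{0,1\}^{\mathbb Z},\qquad R=\{e\}^{\mathbb Z},$$
with the defect word $dd$ on cells $0,1$. Then $W=2$, $x^t_j=x^0_{j-t}$ and $z_t=t$. The six blocks cover the cells
$$[\,2\lfloor t/2\rfloor-4,\ 2\lfloor t/2\rfloor+7\,].$$
At times $1$ and $3$ their first letter is the fair bit $x^0_{-5}$. At time $2$ they contain $x^0_{[-4,7]}$, which is independent of that bit. So the states at times $1$ and $3$ are not conditionally independent given the state at time $2$.

The theorem itself is trivial in this example, but the example shows what goes wrong. A window that jumps discards known symbols, and these may later return. A window that moves one cell at a time always contains all of $\phi(u_t)$, so it discards nothing that is known about $x^{t+1}$.

## 5. Three complements

**Periodic backgrounds.** If $L$ is finite, its graph is a disjoint union of cycles. Then $P=1$ and the left resolving condition is automatic. The left half-line is determined by its last letter, so the proof allows any probability measure $\lambda$ on $L$. The same holds on the right. For $\Phi$-invariant Markov backgrounds this gives [7, Corollary 3.6], with no need to sample time at multiples of the period.

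**Defects that die or grow.** Drop the persistence assumption, and let $T\le\infty$ be the first time at which $x^t$ is not a particle. Put $w_t=\dagger$ for $t\ge T$. Then $(w_t)$ is still a finite Markov chain, with $\dagger$ absorbing, and $z_{t+1}-z_t=V(w_t)$ whenever $t+1<T$.

To see this, note that a configuration with law $\mu_v$ has all its faults inside $v$, and whether it is a particle depends only on the word $v$. So $u_0$ decides whether $T>0$. Inductively, on $\{T>t\}$ the word $\phi(w_t)$ decides whether $T>t+1$. Conditioning on survival therefore adds no information to the window history, and the induction (3) goes through for $t<T$.

**Backgrounds that are not regular.** The theorem remains true if, on either side or both, regularity is replaced by irreducibility (strong connectivity of the graph).

We treat $R$; the argument for $L$ is the mirror image. Let $\theta$ be the Perron eigenvalue of its adjacency matrix, and let $h$ be a positive right eigenvector. The Parry measure is the stationary Markov chain with transition probabilities $p(c,d)=h_d/(\theta h_c)$ along edges [8]. Use these probabilities in the definition of $\mu_u$. Then $(*)$ still holds, and only Lemma 1 needs checking.

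For admissible $abc$, put $f(abc)=h_{\phi(abc)}/h_c$. As $d$ ranges over the followers of $c$, the letters $\phi(bcd)$ are distinct followers of $\phi(abc)$. Hence
$$\sum_d p(c,d)\,f(bcd)=\frac1{\theta h_c}\sum_d h_{\phi(bcd)}\le f(abc).$$
So if $f$ attains its minimum at $abc$, it also attains it at every admissible $bcd$. By irreducibility $f$ is constant, and therefore
$$p\big(\phi(abc),\phi(bcd)\big)=p(c,d).$$
Thus the injection $E_n(u)\to E_n(\phi(u))$ preserves the probability of each extension. These probabilities sum to one, so the injection carries the first law to the second, as Lemma 1 requires.
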